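\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\wick}[1]{\,{:}#1{:}\,}
\renewcommand{\Re}{\operatorname{Re}}
\title{From Hermite Chaos to Multiplicative Chaos:\\
High-Rank Limits of Hermite Processes and Their Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
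Let $Z_{m,H}$ be the standard Hermite process of rank $m$ and Hurst
index $H\in(1/2,1)$. We find all its scaling limits as $m\to\infty$,
allowing $H$ to depend on $m$ in any way. For fixed $H$,
\[
 m^{1/4}Z_{m,H}(t)\Longrightarrow
 c_H\,e^{N^2/4}\Re\Big[e^{i\Theta}\int_0^t
 \wick{e^{i\sqrt{2-2H}\,W(y)}}\dd y\Big],
\]
where $W$ is a log-correlated Gaussian field, $N$ is standard normal
and $\Theta$ is a uniform angle. Imaginary multiplicative chaos is
thus the infinite-rank member of the Hermite family. It is also the
limit in a non-central limit theorem with growing rank.

At the memory boundary the limit depends on $\lambda=\lim m(2H-1)$.
It is a Brownian motion with random variance
${}_1F_1(\min(\lambda,\frac12);\frac12;N^2/2)$, with a phase transition
at $\lambda=1/2$. Without rescaling, convergence to standard Brownian
motion holds exactly when $(2H-1)m\log m\to0$.

Large values are governed by real multiplicative chaos. We obtain one
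tail formula, uniform over all thresholds above $e^{(1+\delta)m}$,
with an explicit double gamma coefficient. The attractive log-gas
constant recently found by Moldavskaya is the value of this
coefficient at infinity.
\end{abstract}

\section{Introduction and main results}

Hermite processes are the limits in the non-central limit theorem of
Dobrushin, Major and Taqqu \cite{DM,Taqqu}. For a given Hurst index
they all have the covariance of fractional Brownian motion, and they
differ through their rank $m$. Moldavskaya \cite{Mol} recently proved
that the normalized constant in their logarithmic tails converges as
$m\to\infty$, and expressed its limit through the free energy of an
attractive logarithmic gas. That result concerns a deterministic
constant, obtained by sending the threshold to infinity at each fixed
rank. Here we determine the high-rank limit of the process itself, and
the tails when rank and threshold grow together.

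Throughout, $s=2-2H$, the variable $N$ is standard normal, and $h_m$
is the Hermite polynomial of degree $m$ with $\E h_m(N)^2=1$ and
positive leading coefficient. The process $Z_{m,H}$ is considered on
$[0,1]$, with $\E Z_{m,H}(1)^2=1$. Put
\[
 \cE_s(f)=\iint_{[0,1]^2}\frac{f(y)f(y')}{|y-y'|^{s}}\dd y\dd y',
 \qquad \sigma_s^2=\cE_s(1)=\frac1{H(2H-1)}.
\]
Let $W$ be the centered Gaussian field on $[0,1]$ with covariance
$\ell(y,y')=-\log|y-y'|$. For complex $\gamma$ with $|\gamma|<1$, its
Gaussian multiplicative chaos is
\[
 M_\gamma(f)=\int_0^1 f(y)\wick{e^{\gamma W(y)}}\dd y .
\]
With $\Theta$ uniform on $[0,2\pi]$ and $N,\Theta,W$ independent, set
\[
 \mathcal Z_s(t)=\Big(\frac2\pi\Big)^{1/4}e^{N^2/4}
 \Re\big[e^{i\Theta}M_{i\sqrt s}(\one_{[0,t]})\big].
\]

\begin{theorem}[The Hermite process of infinite rank]\label{thm:main}
If $m\to\infty$ and $H_m\to H\in(1/2,1]$, then
\[
 m^{1/4}Z_{m,H_m}\Longrightarrow\sigma_s^{-1}\mathcal Z_s
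 \qquad\text{in }C[0,1].
\]
\end{theorem}

The same process arises directly from partial sums.

\begin{theorem}[Non-central limit with growing rank]\label{thm:sums}
For each $n$ let $(\zeta_{n,j})_{j\ge1}$ be a stationary sequence of
jointly Gaussian standard normal variables whose correlation $\rho_n$
is positive, nonincreasing and convex on $\{0,1,\dots\}$. Let
$m=m_n\to\infty$. Suppose that, for some $0\le s\le s'<1$ and
$C<\infty$,
\[
 \Big(\frac{\rho_n(\lfloor nr\rfloor)}{\rho_n(n)}\Big)^m\to r^{-s}
 \quad(0<r<1),\qquad
 \Big(\frac{\rho_n(k)}{\rho_n(n)}\Big)^m\le C\Big(\frac n{k+1}\Big)^{s'}
 \quad(0\le k<n).
\]
Then the linearly interpolated sums satisfy
\[
 \frac{m^{1/4}}{n\rho_n(n)^{m/2}}\sum_{j\le nt}h_m(\zeta_{n,j})
 \Longrightarrow\mathcal Z_s(t)\qquad\text{in }C[0,1].
\]
\end{theorem}

The hypotheses hold for $\rho_n(k)=(1+k)^{-s/m}$ and any
$m_n\to\infty$. They also hold for one fixed sequence, with
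$\rho(k)=\exp\{-\log^\beta(1+k)\}$, $0<s<\beta<1$, and
$m_n=\lfloor(s/\beta)\log^{1-\beta}(1+n)\rfloor$. In that case
$s'=s/\beta$, because $a^\beta-b^\beta\le a^{\beta-1}(a-b)$ for
$0\le b\le a$.

The remaining case is $H_m\to1/2$. Write
$K_\lambda(x)={}_1F_1(\lambda;\frac12;x^2/2)$, so that $K_0=1$ and
$K_{1/2}(x)=e^{x^2/2}$.

\begin{theorem}[Phase transition at the memory boundary]\label{thm:boundary}
Let $m\to\infty$, $H_m\to1/2$ and
\[
 \lambda_m:=\frac{m(2H_m-1)}{2-2H_m}\longrightarrow\lambda\in[0,\infty].
\]
Define $a_m>0$ by
\begin{equation}\label{eq:am}
 a_m^2=\begin{dcases}
 \frac{\Gamma(1+\lambda)\Gamma(\frac12-\lambda)}
      {\sqrt\pi\,\Gamma(1-\lambda)}\,(2m)^{-\lambda_m},&\lambda<1/2,\\
 \frac{\lambda_m}{\sqrt{2\pi m}}\int_{1/m}^1u^{\lambda_m-3/2}\dd u,
 &\lambda\ge1/2.
 \end{dcases}
\end{equation}
Then, with $B$ a standard Brownian motion independent of $N$,
\[
 a_m^{-1}Z_{m,H_m}\Longrightarrow
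 \sqrt{K_{\min(\lambda,1/2)}(N)}\;B\qquad\text{in }C[0,1].
\]
\end{theorem}

Every sequence $(H_m)$ has a subsequence covered by
Theorem~\ref{thm:main} or Theorem~\ref{thm:boundary}, so the list of
limits is complete. The rank and boundary limits commute for the
constants of \cite{Mol}. For the process they do not: up to scale, one
order gives $B$ and the other gives $e^{N^2/4}B$.

\begin{corollary}[Thresholds for Gaussian approximation]\label{cor:gauss}
Let $m\to\infty$, with $H_m\in(1/2,1)$ arbitrary. Some deterministic
rescaling of $Z_{m,H_m}$ converges to $B$ if and only if
$m(2H_m-1)\to0$. The process $Z_{m,H_m}$ itself converges to $B$ if
and only if $(2H_m-1)m\log m\to0$.
\end{corollary}

For the tails we use the weighted setting of \cite{Mol}. Fix
$H\in(1/2,1)$ and $d<H-1/2$, and put $\eta=1-d$ and
$f_d(y)=\eta y^{\eta-1}$. Let $Y_m$ be $\int_0^1f_d\dd Z_{m,H}$
normalized to have variance one. In particular $Y_m=Z_{m,H}(1)$ when
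$d=0$. For $p\ge2$ define
\begin{equation}\label{eq:R}
 R(p)=\frac{\|M_{\sqrt{s/(p-1)}}(f_d)\|_p}{\sqrt{\cE_s(f_d)}},\qquad
 x_{m,p}=p\sqrt{\frac m{p-1}},\qquad T_{m,p}=h_m(x_{m,p}).
\end{equation}
The function $R$ has the closed form \eqref{eq:RZ} below. It is
nonincreasing, $R(2)=1$, and its limit at infinity is the log-gas
constant of \cite{Mol},
\begin{equation}\label{eq:Xi}
 \Xi_d(s)=\frac{\eta}{\sqrt{\cE_s(f_d)}}\exp\int_0^1\log
 \frac{\Gamma(\eta-su/2)\Gamma(1-su/2)^2}{\Gamma(\eta+1-s(1+u)/2)}\dd u .
\end{equation}

\begin{theorem}[Joint limit of rank and threshold]\label{thm:tail}
For every $p_0>2$,
\[
 \lim_{m\to\infty}\ \sup_{p\ge p_0}\
 \left|\left(\frac{\PP\{|Y_m|>T_{m,p}\}}
 {\PP\{|N|>x_{m,p}\}}\right)^{1/p}-R(p)\right|=0 .
\]
The same holds for $\PP\{Y_m>T_{m,p}\}$, with $N$ in place of $|N|$
when $m$ is odd.
\end{theorem}

For any $\delta>0$, a suitable $p_0$ covers all thresholds above
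$e^{(1+\delta)m}$; see \eqref{eq:logT}. For bounded $p$ the theorem
gives the tail probability with relative error $o(1)$. Letting
$p\to\infty$ first recovers the limit formula of \cite{Mol}.

\begin{corollary}[Moments and conditioned paths]\label{cor:moments}
Fix $p>0$. Put $\gamma=i\sqrt s$ if $p\le2$ and
$\gamma=\sqrt{s/(p-1)}$ if $p>2$. As $m\to\infty$,
\[
 \frac{\E|Y_m|^p}{\E|h_m(N)|^p}\longrightarrow
 \frac{\E|M_\gamma(f_d)|^p}{\cE_s(f_d)^{p/2}} .
\]
If $p>2$, then conditionally on $|Z_{m,H}(1)|>T_{m,p}$ the
finite-dimensional distributions of $Z_{m,H}(t)/Z_{m,H}(1)$ converge
to those of $M_\gamma(\one_{[0,t]})/M_\gamma(1)$ under the probability
with density $M_\gamma(1)^p/\E M_\gamma(1)^p$.
\end{corollary}

The proofs have three components.
\begin{enumerate}
\item The Gaussian field underlying $Z_{m,H}$ is a constant $N$ plus
approximately $\sqrt{s/m}\,W$. Expanding its $m$th Wick power about
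$N$ produces the exponential series of $W$, with coefficients
$h_{m-k}(N)$. For typical $N$ these oscillate like $i^k$, which gives
imaginary chaos (Sections~\ref{sec:model} and~\ref{sec:limit}).
\item At the memory boundary no finite part of this series suffices.
We follow the field across scales and prove a law of large numbers for
the bracket of the resulting martingale (Section~\ref{sec:boundary}).
\item For $N=\sqrt m(z+1/z)$ with $0<z<1$, the coefficients are
proportional to $z^k$, which gives real chaos. The local power index of
the tail is $p=1+z^{-2}$, exactly the exponent allowed by
hypercontractivity. This makes the estimates uniform up to $p=\infty$
(Section~\ref{sec:tail}).
\end{enumerate}

\subsection{Relation to earlier work}
The closest result is \cite{Mol}. A remark there observes that the
log-gas partition function is a moment of real multiplicative chaos,
and that paper explicitly makes no claim about a joint limit of rank
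and threshold. Larsson-Cohn \cite{LC} found the limit law of
$m^{1/4}h_m(N)$ and the asymptotics of its $L^p$ norms. His limit is
the degenerate case $H=1$ of Theorem~\ref{thm:main}, and the factors
$e^{N^2/4}$ and $\Theta$ already appear in it. Lanconelli
\cite{Lanconelli} obtained log-normal limits for rescaled Wick powers
of a fixed random variable. At fixed rank, the limits $H\to1/2$ and
$H\to1$ are studied in \cite{VT,BT,BN,AT}. We know of no earlier limit
theorem for Hermite processes of growing rank.

Real multiplicative chaos is due to Kahane \cite{Kahane}. For complex
and imaginary parameters see \cite{LRV,JSW}, and for the expansion in
Wick powers see \cite{Jego} and its references. The moment formula on
an interval was predicted in \cite{FLR,Ostrovsky} and proved by Remy
and Zhu \cite{RZ}. Our decomposition into scales is of the type used by
Bacry and Muzy \cite{BM}. The idea of obtaining a white-noise limit
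from the bracket of a scale martingale comes from Lacoin's work on
complex chaos \cite{Lacoin}. The tail calculation is a uniform version
of Breiman's argument for products \cite{Breiman}.

\section{Model and Wick expansion}\label{sec:model}

\subsection{Wick powers}
Let $\Psi$ be a centered generalized Gaussian field on $[0,1]$ with
covariance kernel $C\in L^k([0,1]^2)$. Let $\Psi^{(j)}$ be its average
over dyadic cells of length $2^{-j}$. For bounded $f$, the variable
$\int f\wick{\Psi^k}$ is the $L^2$ limit of
$\int f\wick{(\Psi^{(j)})^k}$. It lies in the $k$th Wiener chaos. For
jointly Gaussian fields with cross-covariance $C'$,
\begin{equation}\label{eq:wick}
 \E\Big[\int f\wick{\Psi^k}\int g\wick{\Psi'^k}\Big]
 =k!\iint f(y)g(y')C'(y,y')^k\dd y\dd y' .
\end{equation}
We refer to \cite{Janson} for Wick calculus and for Nelson's
inequality. The latter implies that, for $F_k$ in the $k$th chaos,
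\begin{equation}\label{eq:nelson}
 \Big\|\sum_kF_k\Big\|_p^2\le\sum_k(p-1)^k\|F_k\|_2^2,\qquad p\ge2 .
\end{equation}

\begin{lemma}\label{lem:cont}
If the covariances of $\Psi_n$ converge to that of $\Psi$ in every
$L^k([0,1]^2)$, $k<\infty$, then any finite family of variables
$\int f\wick{\Psi_n^k}$ with bounded $f$ converges in law to the
corresponding family for $\Psi$.
\end{lemma}
\begin{proof}
By \eqref{eq:wick}, replacing a field by its level-$j$ average causes
the mean square error
\[
 k!\iint f(y)f(y')\big[C^k-2(C_{j,1})^k+(C_{j,2})^k\big]\dd y\dd y',
\]
where $C_{j,1}$ and $C_{j,2}$ are the averages of $C$ in one and in
both variables. Averaging is a contraction of $L^k$ and tends strongly
to the identity. The error therefore tends to zero as $j\to\infty$,
uniformly along a sequence that converges in $L^k$. For fixed $j$ we
have Wick polynomials of Gaussian vectors with convergent covariances.
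\end{proof}

Put $\alpha=s/m$ and let $X$ have covariance
$|y-y'|^{-\alpha}=e^{\alpha\ell}$. The usual representation of the
Hermite process \cite{Taqqu,PT} is
\begin{equation}\label{eq:S}
 Z_{m,H}(t)=\sigma_s^{-1}S_m(\one_{[0,t]}),\qquad
 S_m(f)=\frac1{\sqrt{m!}}\int f\wick{X^m}.
\end{equation}
Since $\E S_m(f)^2=\cE_s(f)\le2\|f\|_2^2/(1-s)$, the definition extends
to $f\in L^2(0,1)$, and $Y_m=S_m(f_d)/\sqrt{\cE_s(f_d)}$. Similarly,
for $|\gamma|<1$,
\begin{equation}\label{eq:M}
 M_\gamma(f)=\sum_{k\ge0}\gamma^kG_k(f),\qquad
 G_k(f)=\frac1{k!}\int f\wick{W^k},\qquad
 \E|M_\gamma(f)|^2=\cE_{|\gamma|^2}(f).
\end{equation}
It is nonnegative when $\gamma$ is real and $f\ge0$.

\subsection{Separation of the constant mode}
Suppose that $X=N+\Phi$, where $\Phi$ is independent of $N$ and has
covariance $c\ge0$. The binomial formula for Wick powers gives
\begin{equation}\label{eq:expansion}
 S_m(f)=\sum_{k=0}^mh_{m-k}(N)F_{m,k}(f),\qquad
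 F_{m,k}(f)=\Big[\frac1{k!}\binom mk\Big]^{1/2}\int f\wick{\Phi^k}.
\end{equation}
The $F_{m,k}(f)$ are orthogonal and independent of $N$, with second
moments $\binom mk\iint f\otimes f\,c^k$. By Bernoulli's inequality,
for $\mu\ge1$,
\begin{equation}\label{eq:geometric}
 \sum_k\mu^k\|F_{m,k}(f)\|_2^2\le\iint|f\otimes f|(1+\mu c)^m
 \le\iint|f\otimes f|(1+c)^{\mu m}.
\end{equation}
We write $\PP_x$ and $\E_x$ for conditioning on $N=x$.

The field in \eqref{eq:S} has such a decomposition, and we construct it
together with $W$. Let $\mathsf W$ be a white noise on
$(0,\infty)\times\R$, independent of $N$. Put
\[
 \delta_u=\min(1,e^{1-u}),\qquad
 W_\tau(y)=\int_0^\tau\delta_u^{-1/2}\,
 \mathsf W\big(\mathrm du,[y-\delta_u/2,y+\delta_u/2]\big).
\]
Each $W_\cdot(y)$ is a Brownian motion, and
$\mathrm d\langle W(y),W(y')\rangle_u=\kappa_u(y-y')\dd u$ with
$\kappa_u(r)=(1-|r|/\delta_u)_+$. Define
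\[
 v(u)=\begin{cases}1+\alpha u,&u\le1,\\
 (1+\alpha)e^{\alpha(u-1)},&u\ge1,\end{cases}
 \qquad \Phi_\tau(y)=\int_0^\tau\sqrt{v'(u)}\dd W_u(y).
\]
Then $v'$ is nondecreasing and $v(u)\le e^{\alpha u}$. Direct
integration gives, for $0<|r|\le1$,
\[
 \int_0^\infty\kappa_u(r)\dd u=-\log|r|,\qquad
 1+\int_0^\infty v'(u)\kappa_u(r)\dd u=|r|^{-\alpha}.
\]
We may therefore take $W=W_\infty$, $\Phi=\Phi_\infty$ and
$c=e^{\alpha\ell}-1$. The right side of \eqref{eq:geometric} is then
$\cE_{\mu s}(|f|)$.

\begin{lemma}\label{lem:coupling}
In this construction, for fixed $s$, $k$ and $f\in L^2(0,1)$, we have
$F_{m,k}(f)\to s^{k/2}G_k(f)$ in $L^2$ as $m\to\infty$.
\end{lemma}
\begin{proof}
The kernel $\kappa_u(y-y')$ vanishes for $u\ge1+\ell$, and before that
time $s\le mv'(u)\le s(1+\alpha)e^{\alpha\ell}$. Hence the covariance
of $\sqrt m\,\Phi$ tends pointwise to $s\ell$, and its cross-covariance
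with $W$ tends to $\sqrt s\,\ell$. Both are at most
$2\ell e^{s\ell/m}$. Use \eqref{eq:wick}, dominated convergence and
$\binom mk\sim m^k/k!$.
\end{proof}

\subsection{Hermite polynomials}
We use three classical facts. For all $x$, $|h_n(x)|\le e^{x^2/4}$
\cite{Indritz}. For $|x|\le\sqrt n$,
$|h_n(x)|\le Cn^{-1/4}e^{x^2/4}$ \cite[Theorem 8.22.9]{Szego}. Locally
uniformly in $x$ \cite[Section 8.22]{Szego},
\begin{equation}\label{eq:fejer}
 h_n(x)=\Big(\frac2{\pi n}\Big)^{1/4}e^{x^2/4}
 \big[\cos(x\sqrt n-n\pi/2)+o(1)\big].
\end{equation}
The first two facts give
\begin{equation}\label{eq:hbound}
 h_n(x)^2\le C(n+1)^{-1/2}(1+|x|)e^{x^2/2}\qquad(n\ge0,\ x\in\R).
\end{equation}
Since $(k+1)(m-k+1)\ge m$ for $0\le k\le m$, it follows that
\begin{equation}\label{eq:hbound2}
 m^{1/2}h_{m-k}(x)^2\le C(k+1)^{1/2}(1+|x|)e^{x^2/2}.
\end{equation}

\section{The high-rank limit}\label{sec:limit}

\begin{proposition}\label{prop:general}
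Consider a sequence of ranks $m\to\infty$ and of fields $X=N+\Phi$ as
in \eqref{eq:expansion}, with covariances $c\ge0$. Suppose that
\[
 (1+c)^m\to|y-y'|^{-s}\ \text{ a.e.},\qquad
 (1+c)^m\le C|y-y'|^{-s'},\qquad 0\le s\le s'<1 .
\]
Then $m^{1/4}S_m(\one_{[0,\cdot]})\Rightarrow\mathcal Z_s$ in $C[0,1]$.
Moreover, jointly for finitely many $f\in L^2(0,1)$,
\begin{equation}\label{eq:fdd}
 m^{1/4}S_m(f)\Longrightarrow
 (2/\pi)^{1/4}e^{N^2/4}\Re\big[e^{i\Theta}M_{i\sqrt s}(f)\big].
\end{equation}
\end{proposition}
\begin{proof}
Choose $\mu>1$ with $\mu s'<1$. Orthogonality, \eqref{eq:geometric}
and \eqref{eq:hbound2} give
\begin{equation}\label{eq:condvar}
 m^{1/2}\E_xS_m(f)^2\le C(1+|x|)e^{x^2/2}\cE_{\mu s'}(|f|).
\end{equation}
For the indicator of an interval $J$, the last factor is
$C|J|^{2-\mu s'}$, and $2-\mu s'>1$. Kolmogorov's criterion, applied on
the events $\{|N|\le L\}$, proves tightness. By \eqref{eq:condvar} it
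is enough to prove \eqref{eq:fdd} for bounded $f$.

The same estimates show that the terms $k>k_0$ in \eqref{eq:expansion}
contribute at most $C_{x,f}\sup_{k>k_0}(k+1)^{1/2}\mu^{-k}$ to the left
side of \eqref{eq:condvar}. The series \eqref{eq:M} converges in $L^2$.
We may thus truncate both series at a fixed $k_0$.

The hypotheses give $mc\to s\ell$ almost everywhere. With
$D=C|y-y'|^{-s'}$, we have $mc\le m(D^{1/m}-1)\le k(D^{1/k}-1)$ for
$m\ge k$. The convergence therefore holds in every $L^k$. By
Lemma~\ref{lem:cont}, the variables $F_{m,k}(f)$, $k\le k_0$, converge
jointly in law to $s^{k/2}G_k(f)$.

Put $\theta_m(x)=x\sqrt m-m\pi/2$. For fixed $k$, \eqref{eq:fejer}
reads
\[
 m^{1/4}h_{m-k}(x)=(2/\pi)^{1/4}e^{x^2/4}
 \Re\big[e^{i\theta_m(x)}i^k\big]+o(1).
\]
By the Riemann--Lebesgue lemma,
$(N,e^{i\theta_m(N)})\Rightarrow(N,e^{i\Theta})$. This pair is
independent of $\Phi$. Finally,
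$\sum_ki^ks^{k/2}G_k(f)=M_{i\sqrt s}(f)$, which proves \eqref{eq:fdd}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:sums}]
For the Hermite process $(1+c)^m=|y-y'|^{-(2-2H_m)}$, and
Proposition~\ref{prop:general} applies.

For the sums, the sequence $c_n(k)=(\rho_n(k)/\rho_n(n)-1)_+$ is convex
and vanishes for $k\ge n$. It is a nonnegative combination of
triangular sequences, and so it is positive definite. Hence
$(\zeta_{n,j}/\sqrt{\rho_n(n)})_{j\le n}$ has the law of
$(N+\phi_j)_{j\le n}$, where $(\phi_j)$ is independent of $N$ and has
covariance $c_n$. Set $\Phi(y)=\phi_{\lceil ny\rceil}$. Then
$m^{1/4}S_m(\one_{[0,t]})$ is the interpolated sum in the theorem. For
$k=|\lceil ny\rceil-\lceil ny'\rceil|$ we have $(k+1)/n\ge|y-y'|$ and
$k/n\to|y-y'|$. The first relation gives the domination required in
Proposition~\ref{prop:general}. The second, with the monotonicity of
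$\rho_n$, gives the pointwise convergence.
\end{proof}

\section{Behavior at the memory boundary}\label{sec:boundary}

Assume the hypotheses of Theorem~\ref{thm:boundary}. Write
$s=2-2H_m$ and $\varepsilon=1-s\to0$, so that
$\lambda_m=\varepsilon/\alpha=1/\alpha-m$. We fix $x\in\R$ and work
under $\PP_x$. Constants may depend on $x$ and on the sequence $(H_m)$,
but not on $m$. Put
\[
 \mathsf V_m=\sigma_s^2a_m^2,\qquad K=K_{\min(\lambda,1/2)}(x),\qquad
 b_\tau=\big(1+m/v(\tau)\big)^{-1/2}.
\]
Note that $\sigma_s^2\sim2/\varepsilon$.

\subsection{The scale martingale}
Let $\cF_\tau$ be generated by $N$ and the white noise up to time
$\tau$, and put $\xi_\tau(y)=(N+\Phi_\tau(y))/\sqrt{v(\tau)}$. For
bounded $f$,
\[
 S_{m,\tau}(f)=\int f(y)v(\tau)^{m/2}h_m(\xi_\tau(y))\dd y
\]
is a continuous martingale. It starts from $h_m(x)\int f$ and converges
in $L^2$ to $S_m(f)$. It\^o's formula and $h_m'=\sqrt m\,h_{m-1}$ give
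its total bracket:
\begin{equation}\label{eq:bracket}
 \langle S_m(f)\rangle=\int_0^\infty\omega(\tau)A_\tau(f)\dd\tau,
 \qquad
 \omega(\tau)=mv(\tau)^{m-1}v'(\tau)\delta_\tau
 \le e^{1-\varepsilon(\tau-1)_+},
\end{equation}
where
\begin{gather*}
 A_\tau(f)=\iint f(y)f(y')\frac{\kappa_\tau(y-y')}{\delta_\tau}
 \Pi_\tau(y,y')\dd y\dd y',\\
 \Pi_\tau(y,y')=h_{m-1}(\xi_\tau(y))h_{m-1}(\xi_\tau(y')).
\end{gather*}
The kernel $\kappa_\tau/\delta_\tau$ is a probability density supported
in $[-\delta_\tau,\delta_\tau]$.

\subsection{The conditional variance}
\begin{lemma}\label{lem:variance}
We have $\E_xS_m(1)^2=(K+o(1))\mathsf V_m$. Moreover,
\begin{equation}\label{eq:weights}
 m^{-1/2}=o(\mathsf V_m),\qquad
 \int_0^\infty\omega(\tau)b_\tau\dd\tau=O(\mathsf V_m).
\end{equation}
\end{lemma}
\begin{proof}
Formula \eqref{eq:am} shows, in both of its cases, that
\[
 m^{-1/2}+m^{-\lambda_m}
 +\frac{\lambda_m}{\sqrt m}\int_{1/m}^1u^{\lambda_m-3/2}\dd u=O(a_m^2).
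\]
This gives the first claim in \eqref{eq:weights}. For the second,
substitute $u=e^{-\alpha(\tau-1)}$ when $\tau\ge1$. The integral is at
most
\[
 Cm^{-1/2}+\frac C\varepsilon\int_0^1\lambda_mu^{\lambda_m-1}
 \min\big(1,(mu)^{-1/2}\big)\dd u=O(a_m^2/\varepsilon).
\]

By \eqref{eq:expansion},
\[
 \E_xS_m(1)^2=\sum_{j=0}^mh_j(x)^2\binom mj
 \int_0^12(1-r)(r^{-\alpha}-1)^{m-j}\dd r .
\]
Replacing $1-r$ by $1$ changes this by at most
$Cm^{-1/2}\int_0^1r^{1-3s/2}\dd r=o(\mathsf V_m)$. Here we used
\eqref{eq:hbound2} and Bernoulli's inequality with $\mu=3/2$. The
substitution $u=r^\alpha$ then gives beta integrals, and
\[
 \E_xS_m(1)^2=\frac2\varepsilon\sum_{j=0}^mP(j)h_j(x)^2+o(\mathsf V_m),
 \qquad
 P(j)=\frac{\lambda_m\,m!\,\Gamma(j+\lambda_m)}{j!\,\Gamma(m+1+\lambda_m)} .
\]
It remains to show that $\sum_jP(j)h_j(x)^2\sim Ka_m^2$.

\emph{The case $\lambda<1/2$.} Here
$P(j)=(1+o(1))\Gamma(1+\lambda)m^{-\lambda_m}(\lambda_m)_j/j!$
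uniformly in $j$, where $(\cdot)_j$ is the rising factorial. By
\eqref{eq:hbound} and dominated convergence,
\[
 \sum_{j\le m}\frac{(\lambda_m)_j}{j!}h_j(x)^2\longrightarrow
 \sum_{j\ge0}\frac{(\lambda)_j}{j!}h_j(x)^2 .
\]
For $\lambda=0$ the limit is $1$. For $\lambda>0$, the number
$(\lambda)_j/j!$ is the $j$th moment of the
$\mathrm{Beta}(\lambda,1-\lambda)$ law. Integrate Mehler's formula
$\sum_jr^jh_j(x)^2=(1-r^2)^{-1/2}e^{x^2r/(1+r)}$ against this law and
put $u=2r/(1+r)$. The limit equals
\[
 \frac{2^{-\lambda}}{\Gamma(\lambda)\Gamma(1-\lambda)}
 \int_0^1u^{\lambda-1}(1-u)^{-\lambda-1/2}e^{ux^2/2}\dd u
 =\frac{2^{-\lambda}\Gamma(\frac12-\lambda)}
 {\sqrt\pi\,\Gamma(1-\lambda)}K_\lambda(x),
\]
by Euler's integral for ${}_1F_1$. This agrees with \eqref{eq:am}.

\emph{The case $\lambda\ge1/2$.} Put
$g_j=j!/\Gamma(j+3/2)\sim j^{-1/2}$, $\Sigma=\sum_{j\le m}P(j)g_j$ and
$Q(j)=P(j)g_j/\Sigma$. The probability weights $Q(j)$ are proportional
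to $\Gamma(j+\lambda_m)/\Gamma(j+3/2)$, so they are monotone in $j$. We
claim that
\begin{equation}\label{eq:Q}
 \Sigma\sim\sqrt{2\pi}\,a_m^2,\qquad\max_jQ(j)\to0 .
\end{equation}
If $\lambda<\infty$, the gamma ratio is $j^{\lambda_m-3/2}(1+O(1/j))$
for $j\ge1$, and $\int_1^mu^{\lambda_m-3/2}\dd u\to\infty$. Hence
$\Sigma\sim\lambda_mm^{-\lambda_m}\int_1^mu^{\lambda_m-3/2}\dd u$, and
both claims follow. If $\lambda=\infty$, the sum telescopes:
\[
 \Sigma=\frac{\lambda_m}{\lambda_m-1/2}
 \Big[g_m-\frac{m!\,\Gamma(\lambda_m)}{\sqrt\pi\,\Gamma(m+1+\lambda_m)}\Big]
 \sim m^{-1/2}.
\]
In this case $\max_jQ(j)=Q(m)\sim P(m)=\varepsilon$. This proves
\eqref{eq:Q}.

By \eqref{eq:fejer}, as $j\to\infty$,
\[
 h_j(x)^2/g_j=(2\pi)^{-1/2}e^{x^2/2}
 \big[1+(-1)^j\cos(2x\sqrt j)\big]+o(1).
\]
Average this against $Q$. The error term tends to zero because
$\max Q\to0$. So does the alternating term: pair consecutive indices
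and use $\sum_{j<m}|Q(j+1)-Q(j)|\le\max Q$ together with
$\sqrt{j+1}-\sqrt j\to0$. Thus $\sum_jP(j)h_j(x)^2\sim e^{x^2/2}a_m^2$.
\end{proof}

\subsection{Concentration of the bracket}
The variable $\Pi_\tau$ is too heavy-tailed for a second moment
argument. We use the exponent $q=1.01$, and put $\vartheta=(q-1)/5$.

\begin{lemma}\label{lem:onepoint}
For all $u,\tau\ge0$ and $y,y'\in[0,1]$,
\[
 \E_x\big|\E[\Pi_\tau(y,y')\mid\cF_u]\big|^q\le
 \begin{cases}Cb_\tau^q,&u\le4m,\\
 Cb_\tau^qe^{3\vartheta u},&u>4m.\end{cases}
\]
\end{lemma}
\begin{proof}
We may assume $u\le\tau$. It suffices to bound
$U=\E[h_{m-1}(\xi_\tau(y))^2\mid\cF_u]$. Put $\chi=v(u)/v(\tau)$. Then
$\xi_\tau=\sqrt\chi\,\xi_u+\sqrt{1-\chi}\,N'$, with $N'$ standard
normal and independent of $\cF_u$. The addition formula for Hermite
polynomials gives
\[
 U=\sum_j\binom{m-1}j\chi^j(1-\chi)^{m-1-j}h_j(\xi_u(y))^2 .
\]
Under these binomial weights, the mean of $(j+1)^{-1}$ is at most
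$\min(1,(m\chi)^{-1})\le2b_\tau^2$. By \eqref{eq:hbound} and Jensen's
inequality,
\begin{equation}\label{eq:U}
 U\le Cb_\tau(1+|\xi_u(y)|)e^{\xi_u(y)^2/2}.
\end{equation}
Under $\PP_x$, the variable $\xi_u(y)$ is Gaussian with mean at most
$|x|$ in absolute value. For $u\le4m$ its variance is
$1-1/v(u)\le1-e^{-4}$. Since $q(1-e^{-4})<1$, the first bound follows.

For $u>4m$, apply Jensen's inequality and then \eqref{eq:nelson} to the
polynomial $h_{m-1}(\xi_\tau(y))$. With \eqref{eq:U} at $u=0$, this
gives
\[
 \E_xU^q\le(2q-1)^{qm}\big(\E_xh_{m-1}(\xi_\tau(y))^2\big)^q
 \le Cb_\tau^qe^{2q(q-1)m}.
\]
Finally, $2q(q-1)m\le q(q-1)u/2\le3\vartheta u$.
\end{proof}

\begin{lemma}\label{lem:lln}
There is $c>0$ with the following property. If $|f|\le1$ and $f$ is
supported in an interval $J\subset[0,1]$, then, in $L^q(\PP_x)$,
\begin{align}
 \|A_\tau(f)\|_q&\le Cb_\tau|J|^{(1+\vartheta)/q}
 &&(\tau\ge0),\label{eq:Aq}\\
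 \|A_\tau(f)-\E_xA_\tau(f)\|_q&\le Cb_\tau\min(\tau,m)^{-c}
 &&(\tau\ge1).\label{eq:Alln}
\end{align}
\end{lemma}
\begin{proof}
For integers $0\le j<\tau$ put
$\Delta_j=\E[A_\tau(f)\mid\cF_{j+1}]-\E[A_\tau(f)\mid\cF_j]$. These
differences sum to $A_\tau(f)-\E_xA_\tau(f)$. Divide the line into
consecutive intervals $I$ of length $\delta_j$. Write
$\Delta_j=\sum_I\Delta_j^I$ according to the position of $y$ in the
integral defining $A_\tau(f)$.

Given $\cF_j$, the variable $\Delta_j^I$ is centered and depends only
on the noise within distance $3\delta_j/2$ of $I$. Intervals whose
indices agree modulo four therefore give conditionally independent
variables. The von Bahr--Esseen inequality \cite{vBE} states that
$\E|\sum_iV_i|^q\le2\sum_i\E|V_i|^q$ for independent centered $V_i$ and
$1\le q\le2$. Together with Minkowski's inequality and
Lemma~\ref{lem:onepoint}, it gives
\begin{equation}\label{eq:Delta}
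 \E_x|\Delta_j|^q\le Cb_\tau^qe^{3\vartheta j}\sum_I|I\cap J|^q
 \le Cb_\tau^q|J|^{1+\vartheta}e^{-\vartheta j}.
\end{equation}
In the last step we used
$\sum_I|I\cap J|^q\le|J|\min(|J|,\delta_j)^{5\vartheta}
\le|J|^{1+\vartheta}\delta_j^{4\vartheta}$.
Since $|\E_xA_\tau(f)|\le Cb_\tau|J|$, summation over $j$ proves
\eqref{eq:Aq}.

Now put $\tau_1=\min(\tau,m)$ and $j=\lfloor\sqrt{\tau_1}\rfloor$. By
\eqref{eq:Delta},
\begin{equation}\label{eq:fine}
 \|A_\tau(f)-\E[A_\tau(f)\mid\cF_j]\|_q\le Cb_\tau e^{-\vartheta j/q}.
\end{equation}
It remains to control the scales before $j$. Fix $y\ne y'$. The
processes $D^\pm_u=\Phi_u(y)\pm\Phi_u(y')$ are independent and
Gaussian, with independent increments. Their variances grow at the
rates $2v'(u)(1\pm\kappa_u(y-y'))$. Both $v'$ and $1-\kappa_u(y-y')$
are nondecreasing in $u$, and $1\le1+\kappa_u\le2$. Consequently
\[
 \operatorname{Var}D_j^\pm\le(2j/\tau_1)\operatorname{Var}D_{\tau_1}^\pm .
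\]
Consider the operator $g\mapsto\E[g\mid\cF_j]-\E_xg$ on functions $g$
of $(D^+_{\tau_1},D^-_{\tau_1})$. Expansion in Hermite polynomials
shows that its $L^2$ norm is at most $(2j/\tau_1)^{1/2}$. Its $L^1$
norm is at most $2$. By Riesz--Thorin interpolation, its $L^q$ norm is
at most $C(j/\tau_1)^{1-1/q}$.

Apply this operator to $g=\E[\Pi_\tau(y,y')\mid\cF_{\tau_1}]$, whose
$L^q$ norm is at most $Cb_\tau$ by Lemma~\ref{lem:onepoint}. Integration
in $y,y'$ gives
\[
 \|\E[A_\tau(f)\mid\cF_j]-\E_xA_\tau(f)\|_q\le Cb_\tau(j/\tau_1)^{1-1/q}.
\]
Together with \eqref{eq:fine}, this proves \eqref{eq:Alln}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Let $f$ be a step function on $[0,1]$, extended by zero. The quantity
$\E_x\Pi_\tau(y,y')$ depends only on $y-y'$ and is $O(b_\tau)$. Also
$\int f(y)f(y+r)\dd y=\|f\|_2^2+O_f(|r|)$. Hence
\[
 \E_xA_\tau(f)=\|f\|_2^2\,\E_xA_\tau(1)+O_f(b_\tau\delta_\tau).
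\]
Split \eqref{eq:bracket} at a fixed $\tau_0\ge1$. Before $\tau_0$ use
\eqref{eq:Aq} and $b_\tau\le C_{\tau_0}m^{-1/2}$. After $\tau_0$ use
\eqref{eq:Alln} and \eqref{eq:weights}. For $m\ge\tau_0$ we obtain
\[
 \E_x\big|\langle S_m(f)\rangle-\|f\|_2^2\,\E_x\langle S_m(1)\rangle\big|
 \le C_{f,\tau_0}m^{-1/2}+C_f(\tau_0^{-c}+\delta_{\tau_0})\mathsf V_m .
\]
Divide by $\mathsf V_m$, let $m\to\infty$, and then let
$\tau_0\to\infty$. Since $h_m(x)^2=O(m^{-1/2})=o(\mathsf V_m)$,
Lemma~\ref{lem:variance} yields
\[
 \langle S_m(f)\rangle/\mathsf V_m\longrightarrow K\|f\|_2^2
 \qquad\text{in }L^1(\PP_x).
\]
By the Dambis--Dubins--Schwarz theorem, $S_m(f)/\sqrt{\mathsf V_m}$
converges under $\PP_x$ to a centered normal law of variance
$K\|f\|_2^2$. The Cram\'er--Wold device gives convergence of the
finite-dimensional distributions of $a_m^{-1}Z_{m,H_m}$ to those of
$\sqrt K\,B$.

For an interval $J$, the Burkholder--Davis--Gundy inequality,
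\eqref{eq:Aq} and \eqref{eq:weights} give
\[
 \E_x|S_m(\one_J)|^{2q}\le C|h_m(x)|^{2q}|J|^{2q}
 +C\Big(\int_0^\infty\omega(\tau)\|A_\tau(\one_J)\|_q\dd\tau\Big)^q
 \le C\mathsf V_m^q|J|^{1+\vartheta}.
\]
This proves tightness. Thus $a_m^{-1}Z_{m,H_m}\Rightarrow\sqrt K\,B$ in
$C[0,1]$ under every $\PP_x$. Integrate over $x$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
Pass to subsequences covered by Theorem~\ref{thm:main} or
Theorem~\ref{thm:boundary}. At time one, all the limits are
nondegenerate. They have infinite variance except when $\lambda=0$,
since $K_\lambda(x)\asymp|x|^{2\lambda-1}e^{x^2/2}$ at infinity for
$\lambda>0$. The convergence of types theorem gives the first
assertion. When $\lambda=0$ we have $a_m^2\sim m^{-\lambda_m}$, which
gives the second.
\end{proof}

\section{Tails and real multiplicative chaos}\label{sec:tail}

In this section $H$ and $d$ are fixed, and we use the coupling of
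Lemma~\ref{lem:coupling}.

\subsection{Evaluation of the coefficient}
Put $b=\sqrt{s/(2(p-1))}$. Theorem~1.1 of \cite{RZ} applies, because
$pb^2<1$ and $(p-1)b^2=s/2<\eta$. In our normalization it states that
\begin{multline}\label{eq:RZ}
 R(p)^p=\left(\frac{2\pi\eta}{b^{b^2}\Gamma(1-b^2)\sqrt{\cE_s(f_d)}}\right)^p\\
 \times\frac{\Gamma_b(\frac\eta b-(p-1)b)\,\Gamma_b(\frac1b-(p-1)b)\,
 \Gamma_b(\frac{\eta+1}b-(p-2)b)\,\Gamma_b(\frac1b-pb)}
 {\Gamma_b(\frac1b)\,\Gamma_b(\frac\eta b+b)\,\Gamma_b(\frac1b+b)\,
 \Gamma_b(\frac{\eta+1}b-(2p-2)b)} .
\end{multline}
Here $\Gamma_b$ is the double gamma function as normalized in
\cite{RZ}, and
\[
 \cE_s(f_d)=\frac{2\eta^2\,\Gamma(\eta)\Gamma(1-s)}
 {(2\eta-s)\,\Gamma(\eta+1-s)} .
\]

\begin{lemma}\label{lem:R}
The function $R$ is continuous and nonincreasing on $[2,\infty)$, with
$R(2)=1$ and $R(p)\to\Xi_d(s)>0$ as $p\to\infty$.
\end{lemma}
\begin{proof}
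Continuity follows from \eqref{eq:RZ}, and $R(2)=1$ from \eqref{eq:M}.
Let $p<p'$. The Ornstein--Uhlenbeck operator with correlation
$\sqrt{(p-1)/(p'-1)}$ maps $M_{\sqrt{s/(p-1)}}(f_d)$ to
$M_{\sqrt{s/(p'-1)}}(f_d)$. By Nelson's theorem it is a contraction
from $L^p$ to $L^{p'}$, so $R(p')\le R(p)$. For integer $p$, Selberg's
integral gives
\[
 \E M_{\sqrt{s/(p-1)}}(f_d)^p=\eta^p\prod_{j=0}^{p-1}
 \frac{\Gamma(\eta-jb^2)\Gamma(1-jb^2)\Gamma(1-(j+1)b^2)}
 {\Gamma(\eta+1-(p+j-1)b^2)\Gamma(1-b^2)} .
\]
As in \cite{Mol}, the logarithm divided by $p$ is a Riemann sum, and
its limit yields \eqref{eq:Xi}.
\end{proof}

\subsection{Hermite polynomials beyond their zeros}
For $p\ge p_0>2$ write
\[
 z=(p-1)^{-1/2},\qquad x=x_{m,p}=\sqrt m\,(z+1/z),\qquad
 x_w=(x^2+2pw)^{1/2}.
\]
We record the identities
\begin{equation}\label{eq:pz}
 pz^2=1+z^2,\qquad pz\sqrt m=x,\qquad x^2/p=m(1+z^2).
\end{equation}
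In particular $x_w/x\to1$ uniformly in $p$ and in bounded $w$.
Constants may now depend on $p_0$, and all limits as $m\to\infty$ are
uniform in $p\ge p_0$.

\begin{lemma}\label{lem:contour}
For all $n\ge0$ and $x'\in\R$,
\begin{equation}\label{eq:global}
 |h_n(x')|\le C(n+1)^{-1/4}z^{-n}e^{x'^2/(2p)} .
\end{equation}
For fixed $k$, uniformly in bounded $w$,
\begin{equation}\label{eq:local}
 h_{m-k}(x_w)=(1+o(1))\,
 \frac{z^{k-m}e^{w+x^2/(2p)}}{(2\pi m)^{1/4}\sqrt{1-z^2}} .
\end{equation}
\end{lemma}
\begin{proof}
Cauchy's formula for the generating function gives, on any circle
$\zeta=|\zeta|e^{i\phi}$,
\[
 h_n(x')=\frac{\sqrt{n!}}{2\pi}\int_{-\pi}^\pi
 e^{x'\zeta-\zeta^2/2}\zeta^{-n}\dd\phi .
\]
For \eqref{eq:global} with $n\ge1$, take $|\zeta|=z\sqrt n$. The
inequality $x'\Re\zeta\le x'^2/(2p)+p(\Re\zeta)^2/2$ and \eqref{eq:pz}
give
\[
 \Re\Big(x'\zeta-\frac{\zeta^2}2\Big)\le\frac{x'^2}{2p}+\frac n2
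 -\frac n2(1-z^2)\sin^2\phi .
\]
The integral over $\phi$ contributes $O(n^{-1/2})$, and Stirling's
formula completes the bound.

For \eqref{eq:local}, take $n=m-k$ and $|\zeta|=z\sqrt m$. By
\eqref{eq:pz}, $(x_w-x)z\sqrt m=2wx/(x_w+x)=w+o(1)$. The integrand is
\[
 (z\sqrt m)^{k-m}e^{m(1+z^2/2)}e^{m\psi(\phi)}
 \exp\big\{ik\phi+(w+o(1))e^{i\phi}\big\},
\]
where $\psi(\phi)=(1+z^2)(e^{i\phi}-1)-z^2(e^{2i\phi}-1)/2-i\phi$.
Uniformly in $z$,
\begin{gather*}
 \psi(\phi)=-(1-z^2)\phi^2/2+O(|\phi|^3),\\
 \Re\psi(\phi)=-(1-\cos\phi)(1-z^2\cos\phi)\le-(1-z^2)(1-\cos\phi).
\end{gather*}
Laplace's method, uniform because $z$ stays away from $1$, and
Stirling's formula give \eqref{eq:local}.
\end{proof}

Taking $k=w=0$ shows that
\begin{equation}\label{eq:logT}
 \log T_{m,p}=m\varphi(p)+O(\log m),\qquad
 \varphi(p)=\frac p{2(p-1)}+\frac12\log(p-1).
\end{equation}
The function $\varphi$ increases from $\varphi(2)=1$ to infinity.

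\subsection{The uniform tail formula}
\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Write $T=T_{m,p}$ and $M=M_{z\sqrt s}(f_d)/\sqrt{\cE_s(f_d)}$, so that
$M\ge0$ and $\|M\|_p=R(p)$. Fix $1<\mu<1/s$ and put
\[
 q=1+\mu(p-1),\qquad\theta=q/p-1\ge(\mu-1)/2 .
\]
Thus $(p-1)z^2=1$, $(q-1)z^2=\mu$ and $q\le\mu p$.

\emph{Conditional estimates.} By Lemma~\ref{lem:contour}, for large
$m$, all $0\le k\le m$ and all $x'$,
\begin{equation}\label{eq:coef}
 |h_{m-k}(x')|\le C(k+1)^{1/4}z^k\,Te^{(x'^2-x^2)/(2p)}.
\end{equation}
Apply \eqref{eq:nelson} to \eqref{eq:expansion} and \eqref{eq:M}, and
use \eqref{eq:geometric} with a parameter in $(\mu,1/s)$. We obtain
$C_0\ge1$, independent of $m$ and $p$, such that
\begin{equation}\label{eq:qbound}
 \|Y_m\|_{L^q(\PP_{x'})}\le C_0Te^{(x'^2-x^2)/(2p)},\qquad
 \|M\|_q\le C_0 .
\end{equation}
Next fix $L>0$. For $|w|\le L$, \eqref{eq:nelson} with exponent $p$
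gives
\[
 \Big\|\frac{Y_m}T-e^wM\Big\|_{L^p(\PP_{x_w})}^2\le
 \frac1{\cE_s(f_d)}\sum_{k\ge0}
 \Big\|\frac{h_{m-k}(x_w)}{z^kT}F_{m,k}(f_d)-e^ws^{k/2}G_k(f_d)\Big\|_2^2,
\]
where the first term in the norm is zero for $k>m$. Each summand tends
to zero uniformly, by \eqref{eq:local} and Lemma~\ref{lem:coupling}.
The summands decay geometrically in $k$, by \eqref{eq:coef},
\eqref{eq:geometric} and \eqref{eq:M}. Therefore
\begin{equation}\label{eq:close}
 \epsilon_m:=\sup_{p\ge p_0}\ \sup_{|w|\le L}
 \|Y_m/T-e^wM\|_{L^p(\PP_{x_w})}\longrightarrow0 .
\end{equation}

\emph{Localization of $N$.} The law of $Y_m$ under $\PP_{-x'}$ is that
of $(-1)^mY_m$ under $\PP_{x'}$. The ratio in the theorem is therefore
\[
 \mathcal T=\frac{\PP\{|Y_m|>T,\ N>0\}}{\PP\{N>x\}} .
\]
The event $N>x_L$ contributes at most
$\PP\{N>x_L\}/\PP\{N>x\}\le e^{-pL}$. By Markov's inequality and
\eqref{eq:qbound}, the event $0<N<x_{-L}$ contributes at most
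\[
 2xC_0^q\int_0^{x_{-L}}e^{\theta(x'^2-x^2)/2}\dd x'
 \le CC_0^qe^{-\theta pL}.
\]
Here we used $\int_0^ae^{\theta u^2/2}\dd u\le2e^{\theta a^2/2}/(\theta a)$.
The two contributions together are at most $(C_1e^{-c_1L})^p$, with
positive $C_1,c_1$ independent of $L$, once $m$ is large. On the
remaining range, substitute $x'=x_w$. Its contribution is
\begin{equation}\label{eq:window}
 (1+o(1))\int_{-L}^Lpe^{-pw}\,\PP_{x_w}\{|Y_m|>T\}\dd w .
\end{equation}

\emph{Evaluation.} Fix $0<\epsilon<1$. By \eqref{eq:close}, the
probability in \eqref{eq:window} lies between
\[
 \PP\{e^wM>1+\epsilon\}-(\epsilon_m/\epsilon)^p
 \quad\text{and}\quad
 \PP\{e^wM>1-\epsilon\}+(\epsilon_m/\epsilon)^p .
\]
The error terms integrate to at most $(e^L\epsilon_m/\epsilon)^p$. For
$a>0$, Fubini's theorem gives
\[
 \int_\R pe^{-pw}\,\PP\{e^wM>a\}\dd w=(R(p)/a)^p .
\]
For $a\ge1$, the part $|w|>L$ of this integral is at most
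$e^{-pL}+\theta^{-1}C_0^qe^{-\theta pL}$, by \eqref{eq:qbound}. This
is again at most $(C_1e^{-c_1L})^p$, after enlarging $C_1$. Take $p$th
roots and use their subadditivity:
\[
 \frac{R(p)}{1+\epsilon}-C_1e^{-c_1L}-o(1)\le\mathcal T^{1/p}
 \le\frac{R(p)}{1-\epsilon}+C_1e^{-c_1L}+o(1),
\]
uniformly in $p\ge p_0$. Since $R\le1$, we may let $L\to\infty$ and
$\epsilon\to0$.

The lower bound on the probability in \eqref{eq:window} also holds for
$\PP_{x_w}\{Y_m>T\}$. This proves the one-sided statement for even
$m$. For odd $m$ the law of $Y_m$ is symmetric.
\end{proof}

\subsection{Consequences}
We first recover the limit in \cite{Mol}. There the constant
$\Lambda_m$ satisfies
$\log\PP\{|Y_m|>T\}\sim-\frac12(T/\Lambda_m)^{2/m}$ as $T\to\infty$.
For fixed $m$ and $p\to\infty$ we have $x_{m,p}^2\sim mp$ and
$T_{m,p}\sim x_{m,p}^m/\sqrt{m!}$. Hence
\[
 \lim_{p\to\infty}\frac1p\log
 \frac{\PP\{|Y_m|>T_{m,p}\}}{\PP\{|N|>x_{m,p}\}}
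 =\frac m2\Big[1-(\sqrt{m!}\,\Lambda_m)^{-2/m}\Big].
\]
By Theorem~\ref{thm:tail} and Lemma~\ref{lem:R}, the right side tends
to $\log\Xi_d(s)$. Thus $\sqrt{m!}\,\Lambda_m\to\Xi_d(s)$. This
derivation uses neither a variational problem nor a mean-field theorem.

\begin{proof}[Proof of Corollary~\ref{cor:moments}]
The case $p=2$ is an identity. Let $p<2$. By \eqref{eq:condvar},
$m^{1/4}Y_m$ is bounded in $L^{p'}$ for every $p'<2$. The $p$th moments
in \eqref{eq:fdd} therefore converge. The same holds for
$m^{1/4}h_m(N)$, which corresponds to $\Phi=0$. Since
$\E|\Re(e^{i\Theta}M)|^p=\E|\cos\Theta|^p\,\E|M|^p$ for $M$ independent
of $\Theta$, the ratio has the stated limit.

Now denote the exponent by $p_*>2$. For $V=Y_m$ and $V=h_m(N)$, write
\[
 \E|V|^{p_*}=p_*\int T^{p_*}\,\PP\{|V|>T\}\dd\log T .
\]
On $[-2\sqrt m,2\sqrt m]$ we have $|h_m|\le e^m$, and $h_m$ increases
beyond $2\sqrt m$. By \eqref{eq:logT}, for large $m$ and $p\ge p_0$,
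\[
 \PP\{|h_m(N)|>T_{m,p}\}=\PP\{|N|>x_{m,p}\}.
\]
By Theorem~\ref{thm:tail}, both integrands at $T=T_{m,p}$ are
$\exp\{m\Psi(p)+O(p+\log m)\}$, where
\[
 \Psi(p)=p_*\varphi(p)-\frac{p^2}{2(p-1)},\qquad
 \Psi'(p)=\frac{(p_*-p)(p-2)}{2(p-1)^2}.
\]
The function $\Psi$ has its unique maximum at $p_*$, and
$\Psi(p)\sim-p/2$ at infinity. Since $\E V^2=1$, thresholds below
$T_{m,p_0}$ contribute at most $CT_{m,p_0}^{p_*-2}$. This is
exponentially negligible when $p_0$ is close to $2$, because
$(p_*-2)\varphi(2)=\Psi(2)<\Psi(p_*)$. Both integrals therefore
concentrate on any fixed neighborhood of $p=p_*$. Theorem~\ref{thm:tail}
and the continuity of $R$ show that their ratio tends to
$R(p_*)^{p_*}$.

For the last assertion take $d=0$ and fix $p>2$. The proof of
\eqref{eq:close} also gives
$Z_{m,H}(t)/T\to e^wM_\gamma(\one_{[0,t]})/\sigma_s$ in
$L^p(\PP_{x_w})$ for each $t$. Let $g$ be a bounded continuous function
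of finitely many coordinates. Insert $g(Z_{m,H}/Z_{m,H}(1))$ into the
probability in \eqref{eq:window}. The localization bounds are
unchanged, and $\PP\{e^wM_\gamma(1)=\sigma_s\}=0$ for all but countably
many $w$. Letting $m\to\infty$ and then $L\to\infty$, we obtain
\[
 \int_\R pe^{-pw}\,\E\Big[g\Big(\frac{M_\gamma(\one_{[0,\cdot]})}{M_\gamma(1)}\Big);
 e^wM_\gamma(1)>\sigma_s\Big]\dd w
 =\E\Big[g\Big(\frac{M_\gamma(\one_{[0,\cdot]})}{M_\gamma(1)}\Big)
 \frac{M_\gamma(1)^p}{\sigma_s^p}\Big].
\]
Divide by the same expression with $g=1$.
\end{proof}

\section{Scope and further questions}

Theorems~\ref{thm:main} and~\ref{thm:boundary} describe the Hermite
process of large rank for every choice of Hurst indices. They give no
rates of convergence. Theorem~\ref{thm:tail} is proved for fixed $H$
and $d$. It contains the limit formula of \cite{Mol}, but not the
monotonicity in $m$ or the $O(1/m)$ error bound obtained there. It does
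not evaluate $\Lambda_m$ at finite rank.

Thresholds between the typical size $m^{-1/4}$ and $e^{(1+\delta)m}$
are not treated. Below $e^m$ they correspond to $N=2\sqrt m\cos\phi$,
and \eqref{eq:expansion} suggests that complex chaos with parameter
$\sqrt s\,e^{i\phi}$ governs the tail there. Theorem~\ref{thm:sums} is
restricted to convex correlations. A discrete version of
Theorem~\ref{thm:boundary}, and a tail formula uniform up to the memory
boundary, also remain to be proved.

\end{document}
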